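# Large $N$ Roughness Exponent of Oriented Manifolds in Random Media to All Orders in $\epsilon$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We calculate the roughness exponent of a $d$ dimensional manifold with $N$ transverse components in a short-range random potential, for large $N$ at fixed $2<d<4$. An exact sum rule isolates the deviation from the Flory value, which is then evaluated with the replica saddle point and its Gaussian fluctuations. We find $\zeta=\frac{4-d}{N+4}\{1+A(d)\,N\,2^{-N/2}+\cdots\}$, with no power corrections in $1/N$. The amplitude $A(d)$ is obtained to all orders in $\epsilon=4-d$, in terms of quadratures and one ordinary differential equation. It reduces to the one-loop value $1/8e$ of Balents and Fisher as $d\to4$, and tends to $\frac12e^{-2\gamma_E}$ as $d\to2$.

## I. Introduction and Summary

Below four dimensions, a quenched random potential roughens an elastic manifold. Transverse displacements grow with distance as $L^\zeta$, and energy fluctuations grow as $L^\theta$ with $\theta=d-2+2\zeta$. For short-range disorder, most analytic information on $\zeta$ comes from two methods: the functional renormalization group (RG) near four dimensions [1], and the replica saddle point of Mézard and Parisi for a large number $N$ of transverse components [2]. The second gives the Flory value $\epsilon/(N+4)$.

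Balents and Fisher [3] solved the one-loop RG equation at large $N$ and found a correction that no finite order in $1/N$ can detect:

$$\zeta=\frac{\epsilon}{N+4}\left\{1+\frac{2^{-(N+2)/2}}{4e}\frac{(N+2)^2}{N+4}\left[1-\frac4{N+2}+\cdots\right]\right\}+O(\epsilon^2).\tag{1.1}$$

They left open what happens beyond first order in $\epsilon$. The RG flow has since been derived for all $d$ at $N=\infty$ and at order $1/N$, and has been related to the saddle point [4,5]. Those expansions do not reach terms of order $2^{-N/2}$. A two-loop calculation [6] gave a *power* correction, $-\epsilon^2/2N$ at large $N$, which comes from a term whose form is ambiguous for $N>1$. Rigorously, $\epsilon/(N+4)\le\zeta\le\epsilon/4$ for $d=2,3$ [7].

In this paper we remove the restriction to small $\epsilon$. Set $\nu=\epsilon/2$. For fixed $2<d<4$ and $N\to\infty$ we find

$$\zeta=\frac{\epsilon}{N+4}\Big\{1+A(d)\,N\,2^{-N/2}\,[1+o(1)]\Big\},\qquad A(d)=\frac{\Gamma(\nu)\,J^2\,e^{-c/2}}{2^{d+1}\nu^3\,\Gamma(d/2)},\tag{1.2}$$

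where

$$J=\int_0^\infty z^{d-2}\,d\,e^{\nu h(z)},\qquad h(z)=\ln z-\int_0^z\frac{1-k(s)}{s}\,ds,\qquad k(s)=\frac{2^{1-\nu}}{\Gamma(\nu)}s^\nu K_\nu(s).\tag{1.3}$$

The number $c(d)$ measures the kurtosis of one component $\phi^1$ of the displacement:

$$c=\lim_{N\to\infty}\frac{N^2}{48}\left[\frac{\langle(\phi^1)^4\rangle}{\langle(\phi^1)^2\rangle^2}-3\right].\tag{1.4}$$

It is determined by Eqs. (5.5)–(5.7). At the two ends of the range,

$$A=\frac1{8e}\Big[1+\frac\epsilon2+\frac{\epsilon^2}4+O(\epsilon^3)\Big],\qquad A(d\to2^+)=\tfrac12e^{-2\gamma_E},\tag{1.5}$$

with $\gamma_E$ Euler's constant. Thus the dependence on $N$ in Eq. (1.1) holds in every dimension between two and four, and only the amplitude changes.

The calculation is a replica large $N$ derivation, not a mathematical proof. It rests on the two usual assumptions: that long distances are governed by a scale invariant fixed point, and that the $1/N$ expansion about the Parisi saddle point is valid over a fixed range of length scales.

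Section II derives the sum rule, and section III describes the fixed point. Section IV computes $A$ in terms of $c$, and section V computes $c$. Section VI treats special dimensions and gives checks, and section VII concludes. Appendix A estimates the neglected terms. Appendices B and C contain the replica algebra and the analysis of the differential equation.

## II. Model and Sum Rule

We confine the manifold in a weak parabolic well centered at $w\in\mathbb R^N$:

$$H=\int d^dx\left\{\tfrac12(\nabla\phi)^2+\tfrac12m^2(\phi-w)^2+V(\phi(x),x)\right\}.\tag{2.1}$$

The potential is Gaussian, with $\overline{V(\phi,x)V(\phi',x')}=R(\phi-\phi')\delta^d(x-x')$ and an implicit short-distance cutoff in $x$. We take the Fourier transform of $R$ to be $\tilde R(\kappa)=S_0e^{-\kappa^2r^2/2}$. Only small $\kappa$ will matter, so this shape is inessential. We write $\int_q=\int d^dq/(2\pi)^d$, $\int_\kappa=\int d^N\kappa/(2\pi)^N$ and $\beta=1/T$.

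Let $F(w)$ be the free energy in a volume $L^d$. The renormalized correlator of the functional RG is $R_m(w)=L^{-d}\,\overline{F(w)F(0)}^{\,c}$ [8]. At the fixed point $R_m(w)=m^{\epsilon-4\zeta}R^*(m^\zeta w)$. Hence

$$S(m)\equiv\int d^Nw\,R_m(w)\propto m^{-\delta},\qquad\zeta=\frac{\epsilon+\delta}{N+4}.\tag{2.2}$$

The same integral has been used within the loop expansion [9]. Here we evaluate it without that expansion.

Write $V=\int_\kappa\tilde V(\kappa,x)e^{i\kappa\cdot\phi}$. Let $f_n(x_1\kappa_1,\dots,x_n\kappa_n)$ be the disorder average of the $n$th derivative of $F(0)$ with respect to $\tilde V$. By the Hermite expansion [10], the covariance of two functionals of a Gaussian field is the sum over $n\geq1$ of their averaged $n$th derivatives, contracted with $n$ covariances and divided by $n!$.

Moving the well to $w$ multiplies $f_n$ by $\exp(iw\cdot\sum_j\kappa_j)$. The integral over $w$ therefore sets $\sum_j\kappa_j=0$. Since $f_1(x,0)=1$, we obtain the exact sum rule

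$$S(m)=S_0+\sum_{n\ge2}S_n,\qquad S_n=\frac{L^{-d}}{n!}\int_{x_1\dots x_n}\int_{\kappa_1\dots\kappa_n}(2\pi)^N\delta\Big(\sum_j\kappa_j\Big)|f_n|^2\prod_j\tilde R(\kappa_j).\tag{2.3}$$

Every term is non-negative, so $\delta\ge0$. The second derivative of $F$ is $-\beta$ times a connected thermal correlation function. In terms of replicas this gives

$$S_2=\frac12\int d^dx\int_\kappa\tilde R(\kappa)^2\chi(x,\kappa)^2,\qquad\chi(x,\kappa)=\beta\sum_b\big\langle e^{i\kappa\cdot[\phi_a(x)-\phi_b(0)]}\big\rangle.\tag{2.4}$$

We shall find that each unit interval of $\ln|x|$ contributes an amount of order $N2^{-N/2}S_0$ to $S_2$. The terms with $n\ge3$ are exponentially smaller (Appendix A).

It is convenient to work in the window $N\ll\ln(1/m)\ll2^{N/2}/N$. There the flow has reached the fixed point, but $S$ is still close to $S_0$. Equation (2.2) then gives

$$\delta=\frac1{S_0}\frac{dS_2}{d\ln\ell},\tag{2.5}$$

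where $\ell=|x|\ll1/m$ is the separation in Eq. (2.4).

## III. Fixed Point in the Large $N$ Limit

At the saddle point [2], the propagator of one component is $C(q)=T\mathcal A(q)^{-1}$, where

$$\mathcal A_{ab}=\Big(q^2+m^2+\beta\sum_c\sigma_{ac}\Big)\delta_{ab}-\beta\sigma_{ab},\qquad\sigma_{ab}=\frac1N\int_\kappa\kappa^2\tilde R(\kappa)\big\langle e^{i\kappa\cdot(\phi_a-\phi_b)}\big\rangle.\tag{3.1}$$

For $2<d<4$ the solution is a continuous Parisi matrix [2,5]. Let $\lambda$ be $\beta$ times the Parisi variable. The off-diagonal element $X(\lambda)$ of any Parisi matrix and its eigenvalue $\hat X(\lambda)$ are related by

$$d\hat X=-T\lambda\,dX.\tag{3.2}$$

Write the eigenvalue of $\mathcal A$ as $q^2+M^2(\lambda)$. Then

$$dM^2=\lambda\,d\sigma,\qquad dC(q)=\frac{d\sigma}{(q^2+M^2)^2}.\tag{3.3}$$

We label the levels of the hierarchy by $M$, which runs from $m$ to the inverse Larkin length. A pair of replicas of level $M$ share the long-wavelength displacements generated by the levels $M'<M$. They receive independent displacements from the levels $M'>M$. For such a pair, define

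$$B(M)=r^2+\frac1N\langle(\phi_a-\phi_b)^2\rangle,\qquad\mathcal F_M(\kappa)=\tilde R(\kappa)\big\langle e^{i\kappa\cdot(\phi_a-\phi_b)}\big\rangle.$$

Equation (3.3) gives

$$dB=-2\Pi\,d\sigma,\qquad\Pi(M)=\int_q\frac1{(q^2+M^2)^2}=IM^{-\epsilon},\qquad I=\frac{\Gamma(\nu)}{(4\pi)^{d/2}}.\tag{3.4}$$

We need $\mathcal F_M$ for $\kappa^2\sim N/B$, where it is exponentially small. The Gaussian approximation is not quite sufficient there, as the following power counting shows.

Call a unit interval of $\ln M$ an octave. As we verify below, each octave adds a variance $v\sim B/N$ to one component of $\phi$. Over a fixed number of octaves $B$ is nearly constant, and the problem is the standard large $N$ model with an exponential correlator. In that model an octave adds $O(v^nN^{1-n})$ to the cumulant of order $2n$. Its contribution to $\ln\mathcal F$ is therefore $O(N^{1-n})$.

About $N$ octaves contribute before $B$ changes appreciably. The fourth cumulant thus accumulates to a finite term, while the higher cumulants are negligible:

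$$\mathcal F_M(\kappa)=S_0\exp\Big[-\frac{\kappa^2B}2+c\,\frac{\kappa^4B^2}{N^2}+o(1)\Big].\tag{3.5}$$

Each of the two replicas contributes $\kappa^4/24$ times the fourth cumulant of $\phi^1$, and $B\simeq2\langle(\phi^1)^2\rangle$. This identifies $c$ with Eq. (1.4). Adding or removing a fixed number of octaves changes the quartic term only by $O(1/N)$.

The integral in Eq. (3.1) is concentrated at $\kappa^2=N/B$, so

$$\sigma=S_0\,e^{c}(2\pi B)^{-N/2}/B.$$

Differentiating this and using Eq. (3.4) gives the marginality condition $(N+2)\Pi\sigma=B$. It follows that $B\propto M^{-2\epsilon/(N+4)}$, which is the Flory law. To leading order in $N$,

$$S_0(2\pi B)^{-N/2}=\frac{e^{-c}B^2}{N\Pi},\qquad\frac{dB}{d\ln M}=-\frac{2\epsilon}NB,\qquad\sigma=\frac B{N\Pi},\qquad\lambda=\frac{N\Pi M^2}{\nu B}.\tag{3.6}$$

The second relation confirms the estimate $v\sim B/N$ used above.

## IV. Correction to the Flory Exponent

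Let $X(M)$ be the average in Eq. (2.4) for a pair of level $M$. The sum over $b$ is the eigenvalue of this Parisi matrix on the constant vector. By Eq. (3.2),

$$\chi=\int\lambda\,dX.\tag{4.1}$$

The diagonal element adds a term that decays exponentially beyond the Larkin length, and we drop it.

The Fourier transform of $(q^2+M^2)^{-2}$ is $\Pi(M)k(M\ell)$, with $k$ as in Eq. (1.3). The levels above $M$ contribute independently to $\phi_a(x)$ and $\phi_b(0)$. A level $M'<M$ contributes to their difference with weight $1-k(M'\ell)$. Using Eq. (3.6),

$$r^2+\frac1N\big\langle[\phi_a(x)-\phi_b(0)]^2\big\rangle=B(M)+\frac{2\epsilon B}N\int_0^{M\ell}\frac{1-k(s)}s\,ds=B(1/\ell)-\frac{2\epsilon B}N\,h(M\ell).$$

The fourth cumulant is dominated by the $O(N)$ octaves of wavelength shorter than $\ell$. These act independently at $x$ and at $0$, so the quartic term is the same as in $\mathcal F_{1/\ell}$.

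From now on $B=B(1/\ell)$. Since $\lambda=NIM^{d-2}/\nu B$, Eq. (4.1) becomes

$$\tilde R(\kappa)\chi(x,\kappa)=\frac{NI\ell^{2-d}}{\nu B}\,\mathcal F_{1/\ell}(\kappa)\int_0^\infty z^{d-2}\,d\exp\Big[\frac{\epsilon B\kappa^2}Nh(z)\Big].\tag{4.2}$$

The integral converges at both ends, so only levels with $M\ell\sim1$ matter.

We now insert Eq. (4.2) into Eq. (2.4). Because $\mathcal F$ is squared, the $\kappa$ integral is concentrated at $\kappa^2=N/2B$. This is half the value that dominated the self-consistency equation. At this point $\epsilon B\kappa^2/N=\nu$, so the integral over $z$ equals $J$. Also

$$\int_\kappa\mathcal F_{1/\ell}^2=S_0^2\,(4\pi B)^{-N/2}e^{c/2}=S_0\,2^{-N/2}e^{-c/2}\frac{B^2}{NI\ell^{\epsilon}},\tag{4.3}$$

where the last step uses the first of Eqs. (3.6).

Let $\Omega_d=2\pi^{d/2}/\Gamma(d/2)$. Equation (2.5) gives

$$\delta=\frac{\Omega_d\,\ell^d}2\Big(\frac{NI\ell^{2-d}J}{\nu B}\Big)^2\,2^{-N/2}e^{-c/2}\frac{B^2}{NI\ell^\epsilon}=\frac{\Omega_dIJ^2}{2\nu^2}\,e^{-c/2}\,N\,2^{-N/2}.\tag{4.4}$$

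The scale $\ell$, the width $B$ and the bare disorder have all canceled, as they must at a fixed point. With $\Omega_dI=2^{1-d}\Gamma(\nu)/\Gamma(d/2)$ and Eq. (2.2), this is Eq. (1.2).

The factor $2^{-N/2}$ is the ratio of two Gaussian integrals over the $N$ transverse directions. This is why it does not depend on $d$.

## V. Fluctuations About the Saddle Point

It remains to calculate $c$. Let $\mathcal C_{ab}$ be the covariance of $\phi_a(0)^2$ and $\phi_b(0)^2$, minus its Wick part $2N C_{ab}(x=0)^2$. By isotropy, $\mathcal C_{aa}$ is $N(N+2)/3$ times the fourth cumulant of $\phi^1$. Hence

$$c=\mathcal C_{aa}/4B^2.\tag{5.1}$$

We find the eigenvalues of $\mathcal C$ by linear response. In this section $\Sigma=M^2$ labels the levels, and a prime denotes $d/d\Sigma$. Add to the replicated Hamiltonian the source

$$\tfrac12\sum_a\int d^dx\,\eta_a\,e^{ip\cdot x}\phi_a(x)^2,$$

where $\eta$ is an eigenvector of the Parisi matrices at level $\Sigma_*$. This source excites only the longitudinal-anomalous sector of the fluctuations [11].

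For a pair of level $\Sigma$, write the resulting change of $B$ as $(B/N)\,y(\Sigma)\,(\eta_a+\eta_b)$. Appendix B shows that $y$ and an auxiliary function $\alpha$ obey

$$\alpha'=-y-\frac\Sigma\nu y',\qquad(P\alpha)'=-\frac{\Pi\Sigma}\nu y',\tag{5.2}$$

with

$$P(\Sigma)=\int_q\frac1{[q^2+\Sigma]\,[(q+p)^2+\max(\Sigma,\Sigma_*)]}.\tag{5.3}$$

The function $y$ is continuous, and the remaining conditions are

$$y(\infty)=0,\qquad\alpha(\Sigma_*^-)=2\alpha(\Sigma_*^+),\qquad\alpha(0)=2.$$

The Wick part is the response at fixed $\sigma$. It is the solution $y_G$ of the second of Eqs. (5.2) with $\alpha$ replaced by $\alpha_G$, which equals $2$ below $\Sigma_*$ and $1$ above. The rest of the change in $\langle\phi_a^2\rangle$ is $\eta_aB\mathcal X$, where $\mathcal X(\Sigma_*,p)=\lim_{\Sigma\to0}(y-y_G)$. The eigenvalue of $\mathcal C$ is therefore given by

$$\beta\,\hat{\mathcal C}(\Sigma_*)=-2B\int_p\mathcal X(\Sigma_*,p).\tag{5.4}$$

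To reduce Eqs. (5.2) to a single equation, set

$$\rho=P/\Pi,\qquad t=P'/\Pi,\qquad f=y/\alpha,\qquad Z=(1-\rho)f.$$

Solving for the derivatives gives

$$(1-\rho)y'=\frac\nu\Sigma(\rho y-t\alpha),\qquad(1-\rho)\alpha'=t\alpha-y.$$

Since $\rho'=t+\nu\rho/\Sigma$, we obtain the Riccati equation

$$Z'=-\frac{\nu t}\Sigma+f(f-2t),\qquad f(\Sigma_*^-)=\tfrac12f(\Sigma_*^+).\tag{5.5}$$

The condition at infinity selects the unique solution with $P'/P<f<0$ for all $\Sigma$ (Appendix C).

The ratio $y_G/\alpha_G$ has derivative $-\nu t/\Sigma$, and it too is halved on passing below $\Sigma_*$. As $\Sigma\to0$ we have $\rho\to0$ and $\alpha\to2$. Subtracting and integrating therefore gives

$$\mathcal X(\Sigma_*,p)=\Big(2\int_0^{\Sigma_*}+\int_{\Sigma_*}^\infty\Big)f\,(2t-f)\,d\Sigma.\tag{5.6}$$

Finally we sum over the levels. Equations (3.2) and (5.4) give

$$d\mathcal C=\frac{2B}\lambda\,d\Sigma_*\int_p\frac{\partial\mathcal X}{\partial\Sigma_*}.$$

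Using the scaling $\mathcal X(\Sigma_*,p)=p^{-2}\mathcal X(\Sigma_*/p^2,1)$ and changing variables from $p$ to $s=\Sigma_*/p^2$,

$$\int_p\frac{\partial\mathcal X}{\partial\Sigma_*}=\frac{\Pi\,\mathcal K}{\Gamma(\nu)\Gamma(2-\nu)},\qquad\mathcal K\equiv\int_0^\infty s^{\nu-1}\,\partial_s\mathcal X(s,1)\,ds.$$

With $\lambda$ from Eq. (3.6), each octave contributes

$$\frac{d\mathcal C}{d\ln M}=\frac{4\nu B^2\,\mathcal K}{N\,\Gamma(\nu)\Gamma(2-\nu)}.$$

Since $B^2\propto M^{-8\nu/N}$, the sum over octaves multiplies this by $N/8\nu$. Equation (5.1) then yields

$$c=\frac1{8\,\Gamma(\nu)\Gamma(2-\nu)}\int_0^\infty s^{\nu-1}\,\partial_s\mathcal X(s,1)\,ds.\tag{5.7}$$

Appendix C shows that this integral converges for $2<d<4$, which confirms that the fourth cumulant is built up locally in scale. It also shows that $c=O(\epsilon^3)$ near four dimensions and that $c\to0$ as $d\to2$. Equations (1.2), (1.3) and (5.5)–(5.7) determine $A(d)$ completely.

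## VI. Special Dimensions and Checks

We use the Mellin transform

$$\int_0^\infty z^{s-1}k(z)\,dz=\frac{2^{s-1}\,\Gamma(s/2)\,\Gamma(\nu+s/2)}{\Gamma(\nu)}.\tag{6.1}$$

Its finite part at $s=0$ gives $h(\infty)=\ln2+\frac12[\psi(1)+\psi(\nu)]$, where $\psi$ is the digamma function.

**Near four dimensions.** Since $h'=k/z$, Eq. (6.1) at $s=d-2$ lets us write

$$A=\frac{\Gamma(1-\nu)\,e^{\nu[\psi(1)+\psi(\nu)]}}{8(1-\nu)\,\Gamma(1+\nu)}\,\mathcal J^2e^{-c/2}.\tag{6.2}$$

Here $\mathcal J$ is the average of $e^{-\nu[h(\infty)-h(z)]}$ with the normalized weight $z^{d-3}k(z)\,dz$. For small $\nu$ we have $k\simeq2\nu K_0$, so

$$\mathcal J=1-2\nu^2\int_0^\infty K_0(z)\,[1-zK_1(z)]\frac{dz}z+O(\nu^3)=1-\frac{\pi^2\nu^2}{12}+O(\nu^3).$$

The first factor in Eq. (6.2) is $\exp[-1+\pi^2\nu^2/6+O(\nu^3)]/8(1-\nu)$. The terms in $\pi^2$ cancel, and $c=O(\nu^3)$. This gives the expansion in Eq. (1.5).

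**Three dimensions.** Here $k=e^{-z}$ and $h=-\gamma_E-E_1(z)$, with $E_1$ the exponential integral. Integrating $J$ by parts,

$$A(3)=e^{-\gamma_E}\Big[\int_0^\infty\big(1-e^{-E_1(z)/2}\big)\,dz\Big]^2e^{-c(3)/2}\approx0.08\,e^{-c(3)/2}.\tag{6.3}$$

**Two dimensions.** As $d\to2^+$ we have $J\to e^{h(\infty)}=2e^{-\gamma_E}$ and $c\to0$. Hence $A\to J^2/8=\frac12e^{-2\gamma_E}$.

The result passes three independent checks.

First, tilt symmetry requires $\chi\to\kappa^2G(x)$ as $\kappa\to0$, where $G(x)=\Gamma(d/2-1)\ell^{2-d}/4\pi^{d/2}$ is the free propagator. Equations (4.2) and (6.1) reproduce this for every $d$.

Second, the correction in Eq. (1.1) tends to $N2^{-N/2}/8e$ at large $N$, in agreement with Eq. (1.5). Reference [3] obtained it from a boundary-layer analysis that makes no use of replica symmetry breaking.

Third, the coefficient $\epsilon/2$ can be read off from the two-loop flow of Ref. [6]. The terms of that flow which are quadratic in the tail of $R$ are

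$$\tfrac12(\partial_{ij}R)^2-\tfrac12\,\partial_{ij}R(0)\,\partial_{ikl}R\,\partial_{jkl}R.$$

A stationary tail $R\propto e^{-\phi^2/2B}$ requires $-\partial_{ij}R(0)=\zeta B\,\delta_{ij}$. After integration over $\phi$, the second term is therefore the first multiplied by $\zeta B\kappa^2$. At $\kappa^2=N/2B$ this factor is $\epsilon/2$. The normalization of the tail is unchanged, because the flow at $N=\infty$ keeps its one-loop form [4].

The flow of Ref. [6] also contains an anomalous term, linear in the tail, whose coefficient depends on the direction of $\phi$. This term produces the correction $-\epsilon^2/2N$ mentioned in the Introduction. At large $N$ it would make $S(m)$ tend to zero, whereas Eq. (2.3) requires $S(m)\ge S_0$. It therefore cannot be correct in that form.

## VII. Conclusions

For $2<d<4$ and large $N$, the Flory exponent is accurate to all orders in $1/N$. The first correction is positive, has relative size $N2^{-N/2}$, and has the amplitude given in Eq. (1.2). It comes from pairs of points at which two widely separated copies of the manifold meet the same impurities.

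The result also locates the crossover to long-range disorder with correlations $|\phi|^{-\gamma}$. The criterion $\gamma_c=\epsilon/\zeta-4$ of Ref. [3] becomes $N-\gamma_c\simeq A(d)N^22^{-N/2}$.

Several questions remain. We have not evaluated Eq. (5.7) numerically in $d=3$. Nor have we computed the $o(1)$ term in Eq. (1.2), which would be needed for quantitative estimates at small $N$. The derivation uses $\theta>0$ at $N=\infty$, so it does not apply at $d=2$ itself or to the directed polymer. A rigorous version would require upper bounds on the terms of Eq. (2.3).

## Appendix A. Neglected Terms

The estimates in this appendix hold up to powers of $N$.

**Clusters of a single size.** Consider $n$ points in Eq. (2.3) whose mutual distances are of order $\ell$. Displacements of longer wavelength cancel because $\sum_j\kappa_j=0$. Those of shorter wavelength act independently at the $n$ points and turn each $\tilde R(\kappa_j)$ into $\mathcal F_{1/\ell}(\kappa_j)$.

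The $\kappa$ integrals then give $\int d^Nw\,Q(w)^n$, where $Q(w)\simeq Q(0)e^{-w^2/2B}$ is the transform of $\mathcal F$. Each additional point carries a factor $\lambda^2\ell^dQ(0)$, which is of order $N$ by Eq. (3.6). The contribution to $\delta$ is therefore of order $n^{-N/2}$. Large $n$ cannot compensate for this, because the values of all these terms at $w=0$ are positive and their sum is bounded by $R_m(0)$.

**Nested clusters.** A pair generated at a smaller scale, where the width is $B_1<B$, acts at the larger scale as a single insertion. Its form factor is

$$2^{-N/2}S_0\exp\left[-\tfrac12\kappa^2\big(B-\tfrac12B_1\big)\right].$$

Its relative weight in Eq. (4.3) is $(2-B_1/2B)^{-N/2}\le(3/2)^{-N/2}$, which is negligible.

Its relative weight in Eq. (3.1) is $(2-B_1/B)^{-N/2}$. For a scale ratio $b$ with $\ln b\ll N$ this equals $b^{-\epsilon}$, and it decreases further to $2^{-N/2}$ as $b$ grows. Only nearby octaves matter, and these are contained in the saddle point. The remainder merely replaces $S_0$ by the slowly growing $S$, which cancels in Eq. (4.4).

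**Non-Gaussian effective disorder.** A block of size $\ell$ contains $b^d$ blocks of size $\ell/b$. The $n$th cumulant of the energy of one small block enters at scale $\ell$ with the weight $[\lambda(1/\ell)/\lambda(b/\ell)]^n=b^{-n\theta}$. It acts only if $n$ groups of replicas meet in that block.

The probability of this is at most the probability that two groups meet, which is $(B_1/B)^{N/2}=b^{-\epsilon}$. The total weight is thus at most $b^{d-\epsilon-n\theta}=b^{-(n-2)\theta}$. For $d>2$, only the pair coupling of Eq. (3.1) survives from distant octaves.

## Appendix B. Linear Response of the Parisi Solution

Let $\mathcal P_l$ be the projectors onto the common eigenspaces of the Parisi matrices, with $l$ increasing with the level. The vector $\eta$ lies in the range of $\mathcal P_*$, and we also regard it as a diagonal matrix. Define $\{X\}=\frac12(\eta X+X\eta)$.

The vector $\eta$ is constant on the blocks of its own level and sums to zero over each parent block. It therefore commutes with $E=\sum_{l\le*}\mathcal P_l$ and with each $\mathcal P_l$ for $l>*$. Moreover $\mathcal P_l\,\eta\,\mathcal P_{l'}=0$ when $l,l'<*$.

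Decompose a Parisi matrix as $X=\hat X_*E+X_<+X_>$, where

$$X_<=\sum_{l<*}(\hat X_l-\hat X_*)\mathcal P_l,\qquad X_>=\sum_{l>*}\hat X_l\mathcal P_l.$$

Multiplying out gives $\frac12(X\eta Y+Y\eta X)=\{W\}$, with

$$\hat W_l=\begin{cases}\hat X_l\hat Y_l,&l\ge*,\\ \hat X_l\hat Y_*+\hat X_*\hat Y_l-\hat X_*\hat Y_*,&l<*.\end{cases}\tag{B.1}$$

Now write $\delta\sigma=\{s\}$. Equation (3.1), with the source included, gives $\delta\mathcal A=\{a\}$, where

$$a=\Big[1+\tfrac\beta2(\hat s_0+\hat s_*)\Big]\mathbb 1-\beta s.$$

Hence $d\hat a=\lambda\,ds$ and $\hat a_0+\hat a_*=2$. Define $\alpha=\hat a$ above $\Sigma_*$ and $\alpha=\hat a+\hat a_*$ below it. This gives $\alpha(0)=2$ and the jump condition of section V.

The change of the local propagator is

$$-T\int_q\mathcal A^{-1}(q+p)\,\{a\}\,\mathcal A^{-1}(q)\equiv T\{g\}.$$

Apply Eq. (B.1) with $X=\mathcal A^{-1}(q+p)$ and $Y=a\mathcal A^{-1}(q)$. The result is $\hat g=-P\alpha$ above $\Sigma_*$. Below $\Sigma_*$ it is the same expression plus a constant that makes $\hat g$ continuous.

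The change in $B$ is $T(g_{aa}-g_{ab})(\eta_a+\eta_b)$, so $y=(NT/B)(g_{aa}-g_{ab})$. Since $\sigma\propto B^{-N/2}$ to leading order, $s=-\sigma y$. Equation (3.2) now gives

$$d\alpha=-\lambda\,d(\sigma y),\qquad d(P\alpha)=-\frac{\lambda B}N\,dy.$$

Inserting $\sigma\propto\Sigma^\nu$, $\lambda\sigma=\Sigma/\nu$ and $\lambda B/N=\Pi\Sigma/\nu$ from Eq. (3.6) yields Eqs. (5.2).

Finally, the change in $\langle\phi_a^2\rangle$ is $\eta_aNTg_{aa}$. This equals $\eta_aB\,y$ at the lowest level, plus the contribution of the lowest off-diagonal element of $g$. As $m\to0$ we have $\sigma\to0$ at that level, so this last contribution is the same with and without $\delta\sigma$. It drops out of $\mathcal X$.

## Appendix C. Properties of Equation (5.5)

**Existence and uniqueness.** For $\Sigma>\Sigma_*$,

$$P=I\int_0^1du\,[\Sigma+u(1-u)p^2]^{-\nu}.$$

At large $\Sigma$ this gives $1-\rho\simeq\nu p^2/6\Sigma$, and Eqs. (5.2) reduce to $(p^2/6)(\Sigma y')'\simeq(1-\nu)y$. The solutions behave as $\exp[\pm\sqrt{12(d-2)\Sigma}/p]$, so exactly one of them decays. Both have $f\simeq-\nu/\Sigma<0$. The decaying one has $y'/\alpha>0$, which means $f>P'/P$, and the growing one violates this inequality.

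We now follow the decaying solution toward smaller $\Sigma$. It satisfies

$$(1-\rho)f'=\frac\nu\Sigma(\rho f-t)+f(f-t),$$

with $0<\rho<1$ and $t<0$. At $f=0$ this gives $f'>0$. At $f=P'/P$ it gives $f'=f^2$.

On each side of $\Sigma_*$, $P$ is a positive superposition of functions $1/(\Sigma+s)$. The Cauchy–Schwarz inequality gives $PP''>2P'^2$, that is, $(P'/P)'>(P'/P)^2$. So $f$ cannot cross either edge of the band $P'/P<f<0$ as $\Sigma$ decreases. At $\Sigma_*$ both $f$ and $P'/P$ are halved, so the band is preserved there too.

Since $|P'/P|=O(\Sigma^{-\nu})$ is integrable at the origin, $\alpha(0)$ is finite and nonzero and can be normalized to $2$. The band also gives $|y'|=O(1/\Sigma)$, so $f=O(\ln\Sigma)$ and Eq. (5.6) converges. These bounds are uniform as $p\to0$. Thus $\mathcal X(s,1)=O(1/s)$, and Eq. (5.7) converges at large $s$.

**Small $\Sigma_*$.** Set $p=1$, and let a subscript $0$ denote the solution for $\Sigma_*=0$. Above $\Sigma_*$ the solution is unchanged.

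For $\Sigma<\Sigma_*\ll1$, to relative order $\Sigma_*$ up to logarithms, we have $\rho=\rho_0\propto\Sigma^\nu$, $t=t_0/2$ and $Z'=-\nu t/\Sigma$. Hence $f=f_0/2$, and Eq. (5.6) gives

$$\partial_s\mathcal X(s,1)\simeq-\tfrac12f_0(2t_0-f_0)=\frac s{2\nu\rho_0}\,\frac d{ds}\big(\rho_0f_0Z_0\big).\tag{C.1}$$

The last form follows on differentiating $\rho_0f_0Z_0=\rho_0Z_0^2/(1-\rho_0)$. The middle expression is $O(\ln^2s)$, so Eq. (5.7) also converges at small $s$.

**The limit $\epsilon\to0$.** At fixed $\Sigma$, the quantities $t$, $f$ and $1-\rho$ are all $O(\nu)$. The range $s>s_1$ in Eq. (5.7), for any fixed small $s_1$, therefore contributes $O(\nu^2)$ to the integral.

The range $s<s_1$ could in principle be larger, because of the factor $s^{\nu-1}$. By Eq. (C.1), however, its leading part is a total derivative. It integrates to $s_1^\nu f_0Z_0/2\nu$, which is $O(\nu^2)$. The corrections to Eq. (C.1) carry an extra power of $s$ and also give $O(\nu^2)$. The prefactor in Eq. (5.7) is $O(\nu)$, so $c=O(\epsilon^3)$.

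**The limit $d\to2$.** At $\nu=1$, Eq. (5.7) becomes $c=-\mathcal X(0,1)/8$. For $\Sigma_*=0$, the solution of Eq. (5.5) that lies in the band is $f=-P/I$, as substitution shows. Then

$$f(2t-f)=-(\Sigma P^2)'/I^2.$$

Since $\Sigma P^2$ vanishes at both ends, $\mathcal X(0,1)=0$ and $c\to0$.
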